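\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bpf}{\noindent{\bf Proof:\ \ }}
\newcommand{\epf}{\mbox{}\hfill $\Box$\medskip}

\begin{document}

\title{Spreading and vanishing of West Nile virus with a free boundary in any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.}
The West Nile virus model of Lin and Zhu is studied in $\R^N$ without symmetry. The front of the infected region may be driven by mosquitoes, by birds, or by both. The two populations diffuse at different rates and vanish on the same free boundary, so the weak theory of the scalar Stefan problem does not apply. We prove that there is a unique global weak solution and that it obeys a spreading-vanishing dichotomy. Spreading occurs if and only if the risk index $R_0^F(t)$ reaches $1$ in finite time, and when $R_0^F(0)<1<R_0$ there is a sharp threshold for the expansion coefficients. A spreading solution is eventually classical and converges to a semi-wave. Its front in the direction $\theta$ lies at distance $ct-(N-1)\gamma c^{-1}\ln t+S(\theta)+o(1)$, where $\gamma>0$ and $S$ is Lipschitz.
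\end{quote}

\section{Introduction}

West Nile virus (WNv) circulates between mosquitoes and birds. After its detection in New York in 1999, it crossed North America within a few years. Lewis et al.\ \cite{Lewis} described this invasion by traveling waves. Lin and Zhu \cite{LZ} represented the infected region by an interval whose ends move by a Stefan condition, and attached to it a risk index $R_0^F(t)$. They proved that the virus vanishes if $R_0\le1$ and spreads if $R_0^F(t_0)\ge1$ for some $t_0$. When $R_0^F(0)<1$, they obtained vanishing for small data or a small expansion coefficient. Of the three front conditions that they proposed, they analyzed the one driven by birds.

The problem on an interval is now well understood. Wang, Nie and Du proved the dichotomy with sharp criteria and found the spreading speed \cite{WND1}, and later proved convergence to the semi-wave \cite{WND2}. For related one-dimensional systems see \cite{WD,LLW}, and for a nonlocal model with a front driven by both populations see \cite{LLNY}.

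An actual infected region is planar and has no symmetry. For a single equation in $\R^N$, Du and Guo \cite{DG} constructed a unique weak solution, and Du, Matano and Wang \cite{DMW} obtained regularity and the dichotomy. Du, Matsuzawa and Zhou \cite{DMZ} found the logarithmic delay of radial fronts, and Liang and Zhen \cite{LiZh} recently located nonradial fronts up to $o(1)$. The weak theory behind these results rewrites the problem as one equation for an enthalpy. The WNv system has no such reduction. If birds drive the front, for example, the mosquitoes solve a Dirichlet problem in an unknown and possibly singular domain, and their flux is absent from the front condition. To our knowledge, even global well-posedness has not been established for this system without symmetry.

In this paper we treat every dimension and all three front conditions, with arbitrary positive diffusion and reaction coefficients. Theorem \ref{exist} gives existence and uniqueness. Theorem \ref{main} gives the dichotomy and the sharp criteria. Theorem \ref{speed} gives the front and the profile up to $o(1)$. For $N=1$ and a front driven by birds, these reduce to the results of \cite{LZ,WND1,WND2} quoted above.

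The main new step is uniqueness. For short times it comes from a linear stability estimate for an obstacle problem. For later times we trap any weak solution between two time changes of a particular one. Several tools are borrowed: integration in time \cite{FK}, Caffarelli's nondegeneracy and directional monotonicity arguments \cite{Caf}, the fast reaction approximation \cite{HHP}, reflection as in \cite{DMW}, and barriers of the type in \cite{FM,DMZ}. Comparison at a first contact time was used for the scalar Stefan problem by Kim \cite{Kim}.

\section{Model formulation}

In the notation of \cite{LZ}, let $u_1=V_i/N_v^*$ and $u_2=H_i/N_h^*$ be the infected fractions of mosquitoes and birds. Introduce the positive constants
$$d_1=D_v,\quad d_2=D_h,\quad a_1=\beta_v,\quad a_2=\frac{\beta_hN_v^*}{N_h^*},\quad b_1=r_v(1-q),\quad b_2=d_h+\gamma_h,$$
and put
$$f_1(u)=a_1(1-u_1)^+u_2-b_1u_1,\qquad f_2(u)=a_2(1-u_2)^+u_1-b_2u_2 .$$
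Inequalities between vectors are componentwise. On $[0,\infty)^2$ the field $f$ is cooperative, and $f(au)\le af(u)$ for $a\ge1$. With $V_n$ the outward normal velocity of the infected region $\Omega(t)\subset\R^N$, $N\geq1$, the model is
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\partial_tu_i-d_i\Delta u_i=f_i(u),\quad i=1,2,& x\in\Omega(t),\ t>0,\\[1mm]
u=0,\quad V_n=\mu_1d_1|\nabla u_1|+\mu_2d_2|\nabla u_2|,& x\in\partial\Omega(t),\ t>0,\\[1mm]
\Omega(0)=\Omega_0,\quad u(\cdot,0)=u_0 .
\end{array}\right.
\end{equation}
Here $\mu=(\mu_1,\mu_2)\ge0$ and $\mu\ne0$. Criteria 1, 2 and 3 of \cite{LZ}, with expansion coefficient $\mu_0$, correspond to
$$\mu=\mu_0(N_v^*,0),\qquad \mu=\mu_0(0,N_h^*),\qquad \mu=\mu_0(N_v^*,N_h^*).$$
Throughout, $\Omega_0\subset B_{r_0}$ is a bounded connected open set of class $C^3$, and
$$u_0\in C^2(\overline\Omega_0;[0,1]^2),\qquad u_0=0\ \text{on }\partial\Omega_0,\qquad u_0\not\equiv0 .$$
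We extend $u_0$ and $u$ by zero.

A solution is \emph{classical} on a time interval if the front is locally a $C^1$ graph, $u$ and $\nabla u$ are continuous up to it, and \eqref{P} holds pointwise. Since parts of the front can collide, we need a weaker notion. Set
$$\nu_i[u]=d_i\Delta u_i+f_i(u)-\partial_tu_i,\qquad W_{s,t}=\int_s^t\sum_i\mu_id_iu_i\,dt',\qquad W(\cdot,t)=W_{0,t},$$
where $\nu_i[u]$ is a distribution on the whole space. For a classical solution it is the flux $d_i|\nabla u_i|\,dS\,dt$ through the front.

\begin{defi}\label{weak}
A Borel function $u:\R^N\times(0,\infty)\to[0,1]^2$ is a weak solution of \eqref{P} if $W$ is continuous and, with $Q=\{W>0\}$ and $\Omega(t)=\{W(\cdot,t)>0\}$ for $t>0$, the following hold.
\begin{itemize}
\item[(a)] $\Omega_0\subset\Omega(t)$. The function $u$ is a positive $C^{2,1}$ solution of the differential equations in $Q$, vanishes outside $Q$, and takes the initial value $u_0$ continuously in $\Omega_0$.
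\item[(b)] $\nu_i[u]\ge0$ for $i=1,2$.
\item[(c)] For $0\le s<t$, in $\mathcal D'(\R^N)$,
\begin{equation}\label{id}
\Delta W_{s,t}=\chi_{\Omega(t)\setminus\Omega(s)}+\sum_i\mu_i\Big(u_i(t)-u_i(s)-\int_s^tf_i(u)\,dt'\Big).
\end{equation}
\end{itemize}
\end{defi}

Condition (b) expresses the Dirichlet condition. Condition (c) is the integrated form of the Stefan condition
\begin{equation}\label{flux}
\partial_t\chi_Q=\mu\cdot\nu[u].
\end{equation}
In particular, the one-dimensional solutions of \cite{LZ} are weak solutions.

\section{Existence and uniqueness}

\begin{thm}\label{exist}
The following assertions hold.
\begin{itemize}
\item[{\rm(i)}] Problem \eqref{P} has a unique weak solution. It is classical for small $t>0$, and every $\Omega(t)$ is bounded and connected.
\item[{\rm(ii)}] $u$ and $\Omega(t)$ are nondecreasing in $(\mu,\Omega_0,u_0)$, and $W$ depends continuously on $\mu$, locally uniformly.
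\item[{\rm(iii)}] For $\theta,\theta'\in\Sp$,
\begin{equation}\label{cone}
u(r\theta,t)\le u(r'\theta',t)\quad\text{if } r\ge2r_0,\ \ 0\le r'\le r-2r_0|\theta-\theta'| .
\end{equation}
In particular, if $x\in\Omega(t)$ and $|x|>4r_0$, then $B_{|x|-4r_0}\subset\Omega(t)$.
\end{itemize}
\end{thm}

The proof occupies this section. We start with Caffarelli's nondegeneracy lemma.

\begin{lem}\label{ND}
If $w\in C(\overline{B_r(x_0)})$, $w(x_0)>0$ and $\Delta w\ge\lambda>0$ in $\{w>0\}$, then $\max w\ge\lambda r^2/(2N)$.
\end{lem}
\bpf The function $w-\lambda|x-x_0|^2/(2N)$ is subharmonic in $\{w>0\}$, positive at $x_0$, and nonpositive where $w\le0$. Hence it is positive somewhere on $\partial B_r(x_0)$. \epf

\begin{defi}
Let $I$ be an open interval and $\ell>0$. Let $Q\subset\R^N\times I$ be open, with bounded nondecreasing sections $\Omega(t)$. Let $u$ be bounded, positive and $C^{2,1}$ in $Q$, and zero outside $Q$, with $\mu\cdot u$ continuous on $\R^N\times I$. We call $u$
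\begin{itemize}
\item an $\ell$-lower solution if $\nu[u]\ge0$ and $\mu\cdot\nu[u]\ge\ell\,\partial_t\chi_Q$ in $\R^N\times I$;
\item an $\ell$-upper solution if $\nu[u]\le0$ in $Q$, and $\mu\cdot\nu[u]\le\ell\,\partial_t\chi_Q$ in $\R^N\times I$.
\end{itemize}
\end{defi}

Here and in Definition \ref{weak}, $u(x,\cdot)$ and $\chi_Q(x,\cdot)$ are left continuous for every $x$. Thus inequalities obtained by integration between almost all pairs of times hold for all pairs. In particular, lower and upper solutions satisfy \eqref{id} with $\ge$ and $\le$ respectively, and with the factor $\ell$ before $\chi$.

For a weak or lower solution and small $t-s$, we have $\Delta W_{s,t}\ge\ell/2$ in $\Omega(t)\setminus\overline{\Omega(s)}$, where $\ell=1$ for a weak solution. Also $W_{s,t}\le C(t-s)$ and $\{W_{s,t}>0\}=\Omega(t)$. Lemma \ref{ND} gives
\begin{equation}\label{fp}
\Omega(t)\subset\Omega(s)+B_{C\sqrt{t-s}}\qquad\text{for }0<t-s\le1/C .
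\end{equation}
Since $\nu[u]\ge0$ and $u$ is lower semicontinuous, we also have, at every point,
\begin{equation}\label{heat}
u_i(t)\le e^{(t-s)d_i\Delta}u_i(s)+C(t-s).
\end{equation}
For a weak solution both estimates hold for $s=0$ too. In particular $\Omega(t)$ is bounded and $u(t)\to u_0$ in $L^1$ as $t\to0$.

\begin{lem}
If $u$ is a weak solution and $\mu_j>0$, then $u_j$ is continuous. Hence $u$ is both a $1$-lower and a $1$-upper solution.
\end{lem}
\bpf Let $(x_0,t_0)\notin Q$, $t_0>0$, and let $M$ be the upper limit of $u_j$ at this point. By \eqref{heat},
$$M\le\big(e^{(t_0-s)d_j\Delta}u_j(s)\big)(x_0)+C(t_0-s)\qquad\text{for }s<t_0 .$$
As $W(x_0,t_0)=0$ and $\Delta W\le C$, the mean of $W(\cdot,t_0)$ over $B_r(x_0)$ is at most $Cr^2$. Given $A>0$, we can therefore choose $s$ with $Ar^2<t_0-s<2Ar^2$ such that the mean of $u_j(s)$ over this ball is at most $C/A$. On the ball the heat kernel is at least $c_A/|B_r|$, with $c_A>0$. Since $u_j\le M+o(1)$ near $(x_0,t_0)$, letting $r\to0$ gives $M\le M-c_A(M-C/A)$. Thus $M\le C/A$ for every $A$, and $M=0$. \epf

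\begin{lem}\label{comp} (The Comparison Principle)
Let $u^-$ be an $\ell^-$-lower solution on $I$, with regions $\Omega^-(t)$, and let $\tau<T$ belong to $I$.
\begin{itemize}
\item[{\rm(i)}] Let $v\ge0$ be bounded. Suppose that $v$ is $C^{2,1}$ with $\nu[v]\le0$ in an open set containing $\mathcal K=\{(x,t):x\in\overline{\Omega^-(t)},\ \tau\le t<T\}$. If $u^-(\tau)\le v(\tau)$, then $u^-\le v$ on $[\tau,T)$.
\item[{\rm(ii)}] Let $u^+$ be an $\ell^+$-upper solution on $I$ with $\ell^+<\ell^-$. If $\overline{\Omega^-(t)}\subset\Omega^+(t)$ and $u^-(t)\le u^+(t)$ hold at $t=\tau$, they hold at all later $t\in I$.
\end{itemize}
\end{lem}
\bpf (i) By \eqref{fp}, $\mathcal K$ is closed in $\R^N\times[\tau,T)$. The open set also contains $\overline{\Omega^-(t)}\times\{t\}$ for $t$ slightly less than $\tau$. The function $w_i=(u_i^--v_i)^+$ vanishes outside $\Omega^-(t)$. Kato's inequality and cooperativity therefore give
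$$\partial_tw_i-d_i\Delta w_i\le C(w_1+w_2)$$
in the whole space. Integrate in $x$ and apply Gronwall's inequality. If $u^-$ is a weak solution and $v$ is continuous, the same proof works for $\tau=0$.

(ii) Suppose that the inclusion fails. By \eqref{fp} there is a first time $t_0>\tau$ at which it fails, and $u^-\le u^+$ on $[\tau,t_0)$ by (i). Take $x_0\in\overline{\Omega^-(t_0)}\setminus\Omega^+(t_0)$ and $s<t_0$ close to $t_0$. Put $w^\pm=W^\pm_{s,t_0}$. Then $w^-\le w^+$, $w^+(x_0)=0$ and $x_0\notin\overline{\Omega^-(s)}$. Near $x_0$,
$$\Delta w^-\ge\ell^--C(t_0-s)\ \text{ in }\{w^->0\},\qquad \Delta w^+\le\ell^++\mu\cdot u^+(t_0)+C(t_0-s).$$
The function $\mu\cdot u^+(t_0)$ is continuous and vanishes at $x_0$. So we can fix $s$ and $r$ such that, for all small $y$, the function $w=w^-(\cdot+y)-w^+$ satisfies $\Delta w\ge(\ell^--\ell^+)/2$ in $\{w>0\}\cap B_r(x_0)$. Let $y\to0$ with $x_0+y\in\Omega^-(t_0)$. Then $w(x_0)>0$, while $w\le w^-(\cdot+y)-w^-\to0$ uniformly. This contradicts Lemma \ref{ND}. \epf

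To construct a solution, consider in $\R^N\times(0,\infty)$ the system
\begin{equation}\label{pen}
\partial_tu_i-d_i\Delta u_i=f_i(u)-kzu_i,\qquad \partial_tz=-kz\,\mu\cdot u,
\end{equation}
with $u(0)=u_0$ and $z(0)=1-\chi_{\Omega_0}$. It is cooperative in $(u_1,u_2,-z)$ and has a unique global solution with values in $[0,1]^3$.

\begin{lem}\label{lim}
Let $(u^n,z^n)$ solve \eqref{pen} with parameters $k_n\to\infty$ and $\mu^n\to\mu\ne0$. Along a subsequence, $u^n$ converges to a weak solution $u$ in $L^1(\R^N\times(0,T))$ for every $T$ and locally uniformly in $Q$. Moreover $W^n\to W$ locally uniformly.
\end{lem}
\bpf On $[0,T]$ the $u^n$ have a common Gaussian bound, by comparison with a linear system. Testing with $1$ and $u_i^n$ bounds $k_nz^nu_i^n$ in $L^1$ and $\nabla u_i^n$ in $L^2$. By the Aubin--Lions--Simon lemma we may assume that $u^n\to u$ in $L^1$ and $z^n\rightharpoonup z$ weakly$^*$. Then $\nu[u]\ge0$ and $zu=0$ a.e. Also
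\begin{equation}\label{idn}
\Delta W^n=1-\chi_{\Omega_0}-z^n+\sum_i\mu_i^n\Big(u_i^n-u_{i0}-\int_0^tf_i(u^n)\Big).
\end{equation}
So the $W^n$ are uniformly Lipschitz on $[0,T]$ and converge to a continuous function $W$. Put $Q=\{W>0\}$.

We have $z^n=0$ in $\Omega_0$ and $z^n\le\exp(-k_nW^n/\max_id_i)$. Hence, in $Q$ and in $\Omega_0\times[0,\infty)$, the $u^n$ converge locally uniformly to a solution of the equations in \eqref{P}. The strong maximum principle gives $u>0$ in $\Omega_0\times(0,\infty)$, so $\Omega_0\subset\Omega(t)$. It also gives $u>0$ in $Q$, because $W(x,t)>0$ forces a component to be positive at $x$ at an earlier time.

Almost everywhere outside $Q$ we have $\partial_tW=\Delta W=0$. There $\mu\cdot u=0$, and \eqref{idn} gives $z=1-\int_0^t\mu\cdot f(u)$. Since $zu=0$, it follows that $\partial_t(z^2)=0$ as long as $x\notin\Omega(t)$. Thus $z=1-\chi_Q$, and $u=0$ a.e.\ outside $Q$. Define $u=0$ everywhere outside $Q$. Then $W=\int_0^t\sum\mu_id_iu_i$ everywhere, and \eqref{id} follows from \eqref{idn} and left continuity. \epf

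We next study an arbitrary weak solution for small times. Let $\rho(x)={\rm dist}(x,\R^N\setminus\Omega_0)$ and $Z=W+\rho^2/2$. In a fixed neighborhood of $\partial\Omega_0$, \eqref{id} becomes the obstacle problem
\begin{equation}\label{obs}
\Delta Z=(1+g)\chi_{\{Z>0\}},\qquad Z\ge0,
\end{equation}
where $\{Z(\cdot,t)>0\}=\Omega(t)$ and
$$g=\rho\Delta\rho+\sum_i\mu_i\Big(u_i-u_{i0}-\int_0^tf_i(u)\Big).$$
The term $\rho\Delta\rho$ is taken to be zero outside $\Omega_0$, and is Lipschitz. We say that $Z$ is \emph{$\delta$-flat} in $B_s(y)$ if $|Z-\frac12[((x-y)\cdot e)^+]^2|\le\delta s^2$ there for some unit vector $e$. We use two standard results.

\begin{itemize}
\item[(O)] (\cite{Caf,Bl,Mon}.) For $\beta\in(0,1)$ there are $\delta_0,\alpha,C>0$ with the following property. Let $Z$ solve \eqref{obs} and be $\delta_0$-flat in $B_1$, with $0\in\partial\{Z>0\}$ and $\|g\|_{C^\beta}\le\delta_0$. Then in $B_{\delta_0}$ the free boundary is a graph in the direction $e$, with $C^{1,\alpha}$ norm at most $C$.
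\item[(L)] (\cite[Chapters IV, V]{Lie}.) A space-time domain with lateral boundary of class $C^{1+\alpha,(1+\alpha)/2}$ has a regularized distance $\varrho$. It is comparable to the spatial distance to the boundary, and near the boundary $|\nabla\varrho|\ge1/C$ and $|\partial_t\varrho|+|D^2\varrho|\le C\varrho^{\alpha-1}$. A solution of a heat equation with bounded right side that vanishes on this boundary is $C^{1+\alpha,(1+\alpha)/2}$ up to it, away from the initial time.
\end{itemize}

\begin{lem}\label{short}
Let $u$ be a weak solution. For every sufficiently small $t_*>0$, $u$ is continuous and uniformly Lipschitz in $x$ on $\R^N\times[0,t_*]$, and is classical on $(0,t_*)$. Moreover there is $K>0$ such that, for $t_*/4\le t\le3t_*/4$ and small $\eta>0$,
\begin{equation}\label{mono}
\overline{\Omega(t)}\subset\Omega(t+\eta),\qquad (1-K\eta)u(t)\le u(t+\eta).
\end{equation}
\end{lem}
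\bpf \emph{Step 1: density of the uninfected set.} By \eqref{heat}, $u\le C(\rho+\sqrt t)$, and so $|g|\le C(\rho+\sqrt t)$. Also $W\le Ct$, and $\partial\Omega(t)$ lies within $C\sqrt t$ of $\partial\Omega_0$. Given $\delta,\ep>0$, we can thus choose $r$ and then $t_*$ so that $Z(\cdot,t)$ is $\delta$-flat and $|g|\le\ep$ in $B_r(y)$, for all $y\in\partial\Omega(t)$ and $t\le t_*$.

Fix a small $\delta$. We claim that there are $\vartheta,\ep\in(0,1)$ such that, if $|g|\le\ep$ and $y$ is a free boundary point, then $\delta$-flatness in $B_s(y)$ implies $\delta$-flatness in $B_{\vartheta s}(y)$. Rescale to $s=1$. If $g=0$, then $\nabla Z$ is harmonic in $\{Z>0\}$ and vanishes on the $C^{1,\alpha}$ graph given by (O). So $Z$ is uniformly $C^{2,\alpha}$ up to the graph, and is $\delta/2$-flat in $B_\vartheta(y)$ for a fixed $\vartheta$. The claim follows by compactness. Indeed, $\delta$-flat solutions with $\|g\|_\infty\to0$ subconverge locally uniformly to one with $g=0$, and $y$ remains a free boundary point by Lemma \ref{ND}.

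By Lemma \ref{ND} again, $\delta$-flatness in $B_s(y)$ forces $Z=0$ in $B_{s/8}(y-se/2)$. Iterating the claim, we get
\begin{equation}\label{dens}
|B_s(y)\setminus\Omega(t)|\ge s^N/C\qquad\text{for }y\notin\Omega(t),\ s\le r .
\end{equation}

\emph{Step 2: regularity.} Let $y\notin\Omega(t)$, and let $M(s)$ be the supremum of $u_i$ in $B_s(y)\times((t-s^2)^+,t]$. The set in \eqref{dens} is uninfected at all earlier times. For $s^2\le t$, the weak Harnack inequality therefore gives $M(s/2)\le(1-1/C)M(s)+Cs^2$. For $s^2\ge t$ we have $M(s)\le Cs$. Hence $M(s)\le Cs^\beta$ for some $\beta\in(0,1)$. Estimate \eqref{heat} extends this bound to times up to $t+s^2$. With interior estimates we obtain $u\in C^{\beta,\beta/2}(\R^N\times[0,t_*])$.

Now $g(\cdot,t)$ is bounded in $C^\beta$. After decreasing $r$ and $t_*$, (O) shows that $\partial\Omega(t)$ is uniformly $C^{1,\alpha}$. Outside $\Omega(s)$ we have $W_{s,t}\le C(t-s)^{1+\beta/2}$, which improves the radius in \eqref{fp} to $C(t-s)^{1/2+\beta/4}$. Thus (L) applies to $Q$, with a smaller $\alpha$, and $\nabla u$ is continuous up to the front. Integration by parts, with a cut-off depending on $\varrho$, gives $\nu_i[u]=d_i|\nabla u_i|\,dS\,dt$. By \eqref{flux}, the local graph functions have continuous time derivatives and the Stefan condition holds pointwise.

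\emph{Step 3: boundary estimates.} Near the front, the functions $\varrho_\pm=\varrho\pm\varrho^{1+\alpha/2}$ satisfy
$$\mp(\partial_t-d_i\Delta)\varrho_\pm\ge\varrho^{\alpha/2-1}/C .$$
The barrier $C\varrho_-$ gives $u\le C\varrho$ on $[0,t_*]$. Since $u_0\in C^2$, interior gradient estimates then give the Lipschitz bound.

For $t_1\ge t_*/4$, use the barriers $C^{-1}(\varrho_+-(t_1-t))$ and $C(\varrho_-+t_1-t)$ in a thin collar of the front, for $t_1/2\le t\le t_1$. The first gives $u\ge\varrho/C$ at time $t_1$. The second gives $v\le C\varrho$ at time $t_1$ for every continuous $v\le1$ that vanishes on the front and satisfies $\partial_tv-d_i\Delta v\le1$ in $Q$.

The lower bound gives $W(x,t+\eta)\ge\eta\,{\rm dist}(x,\R^N\setminus\Omega(t))/C$. The nonnegative $C^1$ function $W(\cdot,t+\eta)$ therefore cannot vanish on $\partial\Omega(t)$. This proves the inclusion in \eqref{mono}.

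Finally, comparison in $\Omega_0$ gives $u(\eta)\ge u_0-C\eta$. The functions $v_i=(u_i(t)-u_i(t+\eta))^+/\eta$ vanish on the front and satisfy $\partial_tv_i-d_i\Delta v_i\le C(v_1+v_2)$ in $Q$. So they are bounded independently of $\eta$, and $v_i\le C\varrho\le Ku_i$ for $t_*/4\le t\le3t_*/4$. \epf

\begin{lem}\label{locu}
Two weak solutions $u,\tilde u$ with the same data coincide for small $t$.
\end{lem}
\bpf By Lemma \ref{short}, $u,\tilde u,g,\tilde g$ are uniformly Lipschitz in $x$ for small $t$. We choose $r$ small and then $t_1$ small, and consider $t\le t_1$. The constants below do not depend on $r$ or $t_1$. Let $p\in\partial\Omega_0$, with inner normal $e$.

As $t\to0$, $Z\to\rho^2/2$ in $C^1$, so $Z-r\partial_eZ\le o(1)$ in $B_r(p)$. This function vanishes where $Z=0$, and elsewhere its Laplacian is $1+g-r\partial_eg\ge1/2$. By Lemma \ref{ND}, $Z\le r\partial_eZ$ in $B_{r/2}(p)$. Hence
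\begin{equation}\label{dir}
(1+\ep)Z(x-\ep re,t)\le Z(x,t)\qquad\text{for }x\in B_{r/4}(p),\ 0\le\ep\le1/4 .
\end{equation}

Suppose that $M=\sup_{t\le t_1}\|u(t)-\tilde u(t)\|_\infty$ is positive. We have $|Z-\tilde Z|\le Ct_1M$ and $|g-\tilde g|\le C_1M$. Put $\ep=8C_1M$, which is at most $1/4$ for small $t_1$, and let
$$w=(1+\ep)Z(\cdot-\ep re,t)-\tilde Z(\cdot,t).$$
In $B_{r/4}(p)$ we have $w\le Ct_1M$ by \eqref{dir}, and where $w>0$,
$$\Delta w\ge\ep/2-Cr\ep-C_1M\ge2C_1M .$$
If $t_1/r^2$ is small, Lemma \ref{ND} forces $w\le0$ in $B_{r/8}(p)$.

Every $x\in\Omega(t)\setminus\tilde\Omega(t)$ lies in such a ball. Therefore $x-\ep re\notin\Omega(t)$, and $u(x,t)\le C\ep r$. Exchanging the two solutions, we find $|u-\tilde u|\le CrM$ outside $Q\cap\tilde Q$. The maximum principle in $Q\cap\tilde Q$ now gives $M\le C'rM$, which is false for small $r$. \epf

\noindent{\bf Proof of Theorem \ref{exist}:\ \ }
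(i) Let $u$ be given by Lemma \ref{lim}, and let $\tilde u$ be any weak solution. Choose $t_*$ as in Lemma \ref{short}, so small that $u=\tilde u$ on $[0,t_*]$.

We first extend the inequality in \eqref{mono} to all later times. We have $z^n(t+\eta)\le z^n(t)$, and $af(u)\le f(au)$ for $0<a\le1$. So the functions $w_i=((1-K\eta)u_i^n(t)-u_i^n(t+\eta))^+$ satisfy $\partial_tw_i-d_i\Delta w_i\le C(w_1+w_2)$, with $C$ independent of $n$. Apply Gronwall's inequality in $L^1$, starting from almost any time in $(t_*/4,3t_*/4)$, and let $n\to\infty$. This gives $(1-K\eta)u(t)\le u(t+\eta)$ for $t>t_*/4$, whence
\begin{equation}\label{ut}
\partial_tu+Ku\ge0\qquad\text{in }\mathcal D'(\R^N\times(t_*/4,\infty)).
\end{equation}

Fix $T>t_*$. For small $\ep$ of either sign and $t_*/3<t<T$, set
$$\eta(t)=\ep e^{2Kt},\qquad a(t)=e^{K\eta(t)},\qquad u^\ep(x,t)=a(t)\,u(x,t+\eta(t)),$$
with regions $\Omega(t+\eta(t))$. With $u$, $\partial_tu$ and $\nu[u]$ taken at time $t+\eta(t)$, we have
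\begin{align*}
\nu[u^\ep]&=a\nu[u]+\big(f(au)-af(u)\big)-a\eta'(\partial_tu+Ku),\\
\partial_t\chi_{Q^\ep}&=(1+2K\eta)\,\mu\cdot\nu[u].
\end{align*}
If $\ep>0$, then $\nu[u^\ep]\le a\nu[u]$ by \eqref{ut}, and $\sup_te^{K\eta}/(1+2K\eta)<1$. So $u^\ep$ is an $\ell$-upper solution with $\ell<1$. If $\ep<0$ the inequalities reverse, and $u^\ep$ is an $\ell$-lower solution with $\ell>1$.

By \eqref{mono} and \eqref{ut}, the hypotheses of Lemma \ref{comp}(ii) hold at $\tau=t_*/2$. Hence $u^{-\ep}\le\tilde u\le u^\ep$ on $[\tau,T)$ for small $\ep>0$. Letting $\ep\to0$ gives $\tilde u=u$ a.e. Then $\tilde W=W$ by continuity, and $\tilde u=u$ everywhere.

For connectedness, let $G$ be a component of $\Omega(t)$ disjoint from $\Omega(s)$, and let $s<s'\le\min\{t,s+1/C\}$. The function $W_{s,s'}$ is positive and subharmonic in $G\cap\Omega(s')$ and vanishes on its boundary, so this set is empty. Iterating from $s=0$ shows that every component meets $\Omega_0$.

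(ii) By uniqueness, the whole family of solutions of \eqref{pen} converges as $k\to\infty$, and monotonicity passes to the limit. If $\mu^n\to\mu$, choose $k_n\ge n$ such that the approximate and exact functions $W$ for $\mu^n$ differ by at most $1/n$ on $B_n\times[0,n]$. Lemma \ref{lim} then gives continuity.

(iii) Let $x=r\theta\ne y=r'\theta'$. Then
$$|x|^2-|y|^2\ge2r_0(r-r')+2r_0r'|\theta-\theta'|\ge2r_0|x-y| .$$
So $\Omega_0$ lies on the same side as $y$ of the hyperplane bisecting $x$ and $y$. In the half-space containing $x$, the solution $(u,-z)$ of \eqref{pen} lies below its reflection initially, and equals it on the hyperplane. The order is preserved, and $k\to\infty$ gives \eqref{cone}. \epf

\section{Basic reproduction numbers}

For a bounded domain $G$, let $\lambda=\lambda(G)$ be the principal Dirichlet eigenvalue of $-\Delta$. Following \cite{LZ}, define
$$R_0=\sqrt{\frac{a_1a_2}{b_1b_2}},\qquad R_0^D(G)=\sqrt{\frac{a_1a_2}{(d_1\lambda+b_1)(d_2\lambda+b_2)}},\qquad R_0^F(t)=R_0^D(\Omega(t)).$$
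Let $D={\rm diag}(d_1,d_2)$. The principal eigenvalue $\omega$ of the matrix $f'(0)-\lambda D$ has the sign of $R_0^D(G)-1$. Let $\varphi_G$ be the product of its positive eigenvector and the principal eigenfunction of $G$, each normalized to have maximum $1$. Then $D\Delta\varphi_G+f'(0)\varphi_G=\omega\varphi_G$.

If $R_0>1$, then $f$ has a unique positive zero $u^*<(1,1)$, which attracts all nonzero solutions of $u'=f(u)$ in $[0,1]^2$; see \cite{Lewis,LZ}.

\begin{lem}\label{grow}
Let $G$ be smooth, $R_0^D(G)>1$ and $\overline G\subset\Omega(t_0)$ for some $t_0>0$. Then $\liminf_{t\to\infty}u\ge\omega\varphi_G/(a_1+a_2)$ in $G$.
\end{lem}
\bpf Compare $u$ in $G$ with $\ep(t)\varphi_G$, where $\ep'=\omega\ep-(a_1+a_2)\ep^2$ and $\ep(t_0)>0$ is small. \epf

\begin{lem}\label{noflux}
Let $v^n$ be time translates of weak solutions, possibly with different $\mu$, defined for $0<t<2$ and vanishing outside a fixed ball. If for a fixed $j$ the total mass of $\nu_j[v^n]$ tends to zero, then $v^n(\cdot,1)\to0$ uniformly.
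\end{lem}
\bpf Let $i\ne j$. Every weak$^*$ limit $v\ge0$ satisfies
$$\partial_tv_j-d_j\Delta v_j+(a_j+b_j)v_j\ge a_jv_i\ge0$$
in the whole space. As $v_j$ has bounded support, the strong maximum principle gives $v_j=0$, and then $v_i=0$. Thus $v^n\to0$ in $L^1$, and \eqref{heat} completes the proof. \epf

\begin{lem}\label{incr}
$R_0^F(t)$ is strictly increasing.
\end{lem}
\bpf Let $s<t$. If $|\Omega(t)\setminus\Omega(s)|=0$, then \eqref{flux} gives $\nu_j[u]=0$ on $(s,t)$ for some $j$. The preceding argument gives $u=0$ there, which is false. So the principal eigenfunction of $\Omega(s)$, extended by zero, vanishes on a subset of positive measure of the connected set $\Omega(t)$. It cannot minimize the Rayleigh quotient of $\Omega(t)$, and hence $\lambda(\Omega(t))<\lambda(\Omega(s))$. \epf

\section{The scenario of vanishing}

Put $\Omega_\infty=\bigcup_{t>0}\Omega(t)$. By Theorem \ref{exist}(iii), this set is either bounded or equal to $\R^N$.

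\begin{defi}
{\bf Vanishing} means that $\Omega_\infty$ is bounded and $u(\cdot,t)\to0$ uniformly. {\bf Spreading} means that $R_0>1$, $\Omega_\infty=\R^N$ and $u(\cdot,t)\to u^*$ locally uniformly.
\end{defi}

\begin{lem}\label{bdd}
If $\Omega_\infty$ is bounded, then vanishing occurs and $R_0^F(t)<1$ for all $t$.
\end{lem}
\bpf If $\mu_j>0$, then $\nu_j[u]$ has finite mass by \eqref{flux}. Lemma \ref{noflux} gives $u(\cdot,t)\to0$. If $R_0^F(t_0)\ge1$, then $R_0^F(t_0+1)>1$ by Lemma \ref{incr}. So $R_0^D(G)>1$ for some smooth $G\Subset\Omega(t_0+1)$, and Lemma \ref{grow} gives a contradiction. \epf

\begin{thm}\label{van}
Vanishing occurs if $R_0\le1$. It also occurs if $R_0^F(0)<1$ and $|\mu|\,\|u_0\|_\infty$ is sufficiently small.
\end{thm}
\bpf If $R_0\le1$, then $b_2f_1+a_1f_2\le(a_1a_2-b_1b_2)u_1\le0$. The total mass of $b_2\nu_1+a_1\nu_2$ is thus at most $\int(b_2u_{10}+a_1u_{20})$. By \eqref{flux}, $|\Omega_\infty|<\infty$, so $\Omega_\infty$ is bounded.

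If $R_0^F(0)<1$, choose $\delta>0$ such that $G=\Omega_0+B_{2\delta}$ has $R_0^D(G)<1$, and so $\omega<0$. Put $\ep=|\mu|\,\|u_0\|_\infty$. As long as $\overline{\Omega(t)}\subset G$, Lemma \ref{comp}(i) gives $u\le C\|u_0\|_\infty e^{\omega t}\varphi_G$. Hence $W\le C\ep$, and $\Delta W\ge1-C\ep$ in $\Omega(t)\setminus\overline\Omega_0$. For small $\ep$, Lemma \ref{ND} gives $\Omega(t)\subset\Omega_0+B_\delta$. By \eqref{fp}, this persists for all $t$. \epf

\section{The scenario of spreading}

\begin{thm}\label{main}
For every $N\ge1$ and every nonzero $\mu\ge0$, the following hold.
\begin{itemize}
\item[{\rm(i)}] Either spreading or vanishing occurs.
\item[{\rm(ii)}] Spreading occurs if and only if $R_0^F(t_0)\ge1$ for some $t_0\ge0$.
\item[{\rm(iii)}] Suppose that $R_0^F(0)<1<R_0$. Let $\mathcal V$ consist of $0$ and all $\mu$ for which vanishing occurs. Then $\mathcal V$ is a compact neighborhood of $0$ in $[0,\infty)^2$, and $0\le\mu'\le\mu\in\mathcal V$ implies $\mu'\in\mathcal V$. In particular, for each of the three criteria there is $\mu^*\in(0,\infty)$ such that vanishing occurs for $\mu_0\le\mu^*$ and spreading occurs for $\mu_0>\mu^*$.
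\end{itemize}
\end{thm}
\bpf (i) Suppose that vanishing does not occur. Then $\Omega_\infty=\R^N$ and $R_0>1$, by Lemma \ref{bdd} and Theorem \ref{van}. Choose $r_1$ with $R_0^D(B_{r_1})>1$. Lemma \ref{grow}, applied to all translates of $B_{r_1}$, gives $\liminf_{t\to\infty}u(x,t)\ge\ep u^*$ with $\ep>0$ independent of $x$. By interior estimates, the translates $u(\cdot,\cdot+t_n)$ with $t_n\to\infty$ subconverge locally uniformly to an entire solution $v$ with $\ep u^*\le v\le(1,1)$. Compare $v$ with the solutions of $u'=f(u)$ that start from these two bounds at a time tending to $-\infty$. This gives $v\equiv u^*$.

(ii) If spreading occurs, then $R_0^F(t)\to R_0>1$. Otherwise Lemma \ref{bdd} applies.

(iii) The order property follows from Theorem \ref{exist}(ii), and $\mathcal V$ is a neighborhood of $0$ by Theorem \ref{van}. By (ii), spreading is equivalent to $W(\cdot,t_0)>0$ on $\overline B_{r_1}$ for some $t_0$. This is an open condition on $\mu$, so $\mathcal V$ is closed.

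Suppose that $\mu^n\in\mathcal V$ and $\mu_j^n\to\infty$. The infected regions never contain $B_{r_1}$, so they lie in $B_{r_1+4r_0}$ by Theorem \ref{exist}(iii). By \eqref{flux}, the mass of $\nu_j[u^n]$ is at most $C/\mu_j^n$. Lemma \ref{noflux} gives $u^n(\cdot,1)\to0$. But every $u^n$ lies above the positive solution of the Dirichlet problem in $\Omega_0$ with datum $u_0$. This contradiction shows that $\mathcal V$ is bounded. \epf

\section{Spreading speeds and the position of the front}

Let $R_0>1$, and consider the semi-wave problem
\begin{equation}\label{sw}
D\Phi''-c\Phi'+f(\Phi)=0\quad(y>0),\qquad\Phi(0)=0,\quad\Phi(\infty)=u^* .
\end{equation}
Wang, Nie and Du \cite{WND1} proved that there is $c^*>0$ such that \eqref{sw} has a unique strictly increasing solution $\Phi_c$ for $0\le c<c^*$, and none for $c\ge c^*$. By the maximum principle and Hopf's lemma, $\Phi_c'>0$ on $[0,\infty)$. We extend $\Phi_c$ by zero to $y<0$. Uniqueness has the following consequence.

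\begin{itemize}
\item[(S)] Let $0\le c<c^*$. Suppose that $v$ solves $v_t=Dv_{yy}-cv_y+f(v)$ for $y>0$, with $v(0,t)=0$. If it starts from a nonzero, nondecreasing stationary lower solution between $0$ and $u^*$, then it increases to $\Phi_c$.
\end{itemize}
Indeed, $v$ is nondecreasing in both variables, so its limit is an increasing solution of \eqref{sw}.

Write $J(\phi)=\sum_i\mu_id_i\phi_i'(0)$. By (S) and Hopf's lemma, both components of $\Phi_c'(0)$ decrease strictly with $c$. By compactness and the quoted result, they are continuous and tend to $0$ as $c\uparrow c^*$. So there is a unique $c\in(0,c^*)$ with $c=J(\Phi_c)$. We fix this $c$ and write $\Phi=\Phi_c$.

Let $\mathcal L=D\partial_y^2-c\partial_y+f'(\Phi)$. Then $\mathcal L\Phi'=0$ and $\mathcal L\Phi=-\Phi_1\Phi_2(a_1,a_2)$. For large $A$ and small $\ep$, the bounded function $\Xi=\Phi+\Phi'-\ep e^{-Ay}(1,1)$ satisfies $\Xi\ge1/C$ and $\mathcal L\Xi\le-1/C$. Hence the cooperative operator $\mathcal L$ obeys the maximum principle for bounded functions on half-lines. The problems
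$$-\mathcal L\psi=\Phi',\qquad-\mathcal L\xi=D\Phi',\qquad\psi(0)=\xi(0)=0$$
thus have unique bounded solutions. These are positive and have positive slopes at $0$. Define
$$\gamma=\frac{J(\xi)}{1+J(\psi)}>0,\qquad m(t)=ct-\frac{(N-1)\gamma}{c}\ln t .$$

\begin{thm}\label{speed}
Suppose that spreading occurs. For large $t$ the solution is classical, and $\Omega(t)=\{r\theta:\theta\in\Sp,\ 0\le r<h(\theta,t)\}$. There is a Lipschitz function $S$ on $\Sp$ such that, as $t\to\infty$,
$$h(\theta,t)-m(t)\to S(\theta),\qquad u(r\theta,t)-\Phi\big(m(t)+S(\theta)-r\big)\to0,$$
uniformly for $\theta\in\Sp$ and $r\ge0$.
\end{thm}

We first construct barriers. The corrector $\Psi=\gamma\psi-\xi$ satisfies
\begin{equation}\label{cor}
\mathcal L\Psi=(D-\gamma)\Phi',\qquad\Psi(0)=0,\qquad J(\Psi)=-\gamma,\qquad|\Psi_i|\le C\Phi_i .
\end{equation}
Since $f'(u^*)u^*<0$, we have $\mathcal L(e^{-\lambda y}u^*)\le-e^{-\lambda y}/C$ for small $\lambda>0$ and large $y$. So $u^*-\Phi$, $\Psi$ and their first two derivatives decay exponentially. Put
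$$\kappa(t)=\frac{N-1}{ct},\qquad4\delta=\min_i\inf_{y\ge0}(\Phi_i'+a_i\Phi_1\Phi_2)>0,\qquad\Lambda=\frac{2(c+1)}\delta .$$
Let $\zeta$ be a smooth cut-off equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Given $\Sigma\in C^2(\Sp)$ and $\eta_0,T>0$, define, for $x=r\theta$,
\begin{gather*}
\eta(t)=\eta_0e^{-\delta(t-T)}+t^{-3/2},\qquad y=m(t)+\Sigma(\theta)-r\pm(c+1)\int_T^t\eta,\\
U=u^*+\zeta\Big(\frac r{ct}\Big)\big(\Phi(y)+\kappa\Psi(y)-u^*\big),\qquad U^\pm=(1\pm\eta)U\chi_{\{y>0\}} .
\end{gather*}
For large $T$, $(c+1)\int_T^\infty\eta\le\Lambda\eta_0$, and $U_i=(1+O(1/t))\Phi_i(y)$ in $\{y>0\}$.

\begin{lem}\label{bar}
There is $\eta_1>0$ with the following property. If $0<\eta_0\le\eta_1$ and $T\ge T_0(\Sigma,\eta_0)$, then on a neighborhood of each interval $[T,T']$, $U^+$ is an $\ell^+$-upper solution and $U^-$ is an $\ell^-$-lower solution, with $\ell^+<1<\ell^-$.
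\end{lem}
\bpf Take $\eta_1$ so small that $\eta\le1/2$, $U^\pm<(1,1)$ and $\partial_ty>0$ for large $T$. For $r\ge ct/2$ we have
$$|\nabla y|^2=1+O(t^{-2}),\qquad\Delta y=-\kappa+O\big((y+\ln t)t^{-2}\big).$$
Also $m'=c-\gamma\kappa$. The terms of order $\kappa$ in $\partial_tU-D\Delta U-f(U)$ add up to $\kappa((D-\gamma)\Phi'-\mathcal L\Psi)=0$. For $r\le ct/2$ all terms are exponentially small. Since $\eta\ge t^{-3/2}$, it follows that
$$\partial_tU-D\Delta U-f(U)=\pm(c+1)\eta\Phi'(y)+o(\eta)$$
uniformly as $T\to\infty$. We now use the identity $af_i(U)-f_i(aU)=a(a-1)a_iU_1U_2$ and the bound $\eta'\ge-\delta\eta$. In $\{y>0\}$ they give
$$\mp\nu_i[U^\pm]=\eta'U_i+(1\pm\eta)\eta\big((c+1)\Phi_i'+a_iU_1U_2\big)+o(\eta)\ge(\delta+o(1))\eta>0 .$$
On $\{y=0\}$, by \eqref{cor},
$$V_n=m'\pm(c+1)\eta+O(t^{-2}),\qquad\sum_i\mu_id_i|\nabla U_i^\pm|=(1\pm\eta)m'+O(t^{-2}).$$
As $m'\le c$, the velocity is strictly larger than the flux for $U^+$ and strictly smaller for $U^-$. \epf

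\noindent{\bf Proof of Theorem \ref{speed}:\ \ }
By \eqref{cone}, for large $t$ the region has the stated form, and $h(\cdot,t)$ has Lipschitz constant at most $2r_0$. Comparison with $u'=f(u)$ gives $u\le u^*+o(1)$ uniformly.

\emph{Step 1: bounded error.} Take $\Sigma=0$ and $\eta_0=\eta_1$. For a fixed large $T$, spreading gives $u(t_1)\ge U^-(T)$ for large $t_1$. For a fixed large $t_1$, we have $u(t_1)\le U^+(T)$ for large $T$. In both cases the regions are compactly nested. Apply Lemmas \ref{comp} and \ref{bar} to time translates of $u$. This gives $|h-m|\le C$ and
\begin{equation}\label{trap}
\Phi(m(t)-C-r)-o(1)\le u(r\theta,t)\le\Phi(m(t)+C-r)+o(1).
\end{equation}

Fix $e\in\Sp$. Let $S(e)$ be the infimum of the numbers $b$ such that
\begin{equation}\label{up}
h(e,t)\le m(t)+b+o(1),\qquad u(re,t)\le\Phi(m(t)+b-r)+o(1)
\end{equation}
as $t\to\infty$, uniformly in $r$. It is finite, and it is attained because $\Phi$ is Lipschitz.

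\emph{Step 2: upper bounds persist.} Let $0<\eta_0\le\eta_1$, and suppose that along a sequence $t_n\to\infty$,
\begin{equation}\label{seq}
u(re,t_n)\le(1+\eta_0/2)\,\Phi(m(t_n)+b-r)\qquad\text{for all }r\ge0 .
\end{equation}
We claim that $S(e)\le b+\Lambda\eta_0$. Given $\ep>0$, choose a smooth $\Sigma(\theta)>b+2r_0|\theta-e|$ with $\Sigma(e)\le b+\ep$. Take $T=t_n$ with $n$ large. Then $u(T)\le U^+(T)$, by \eqref{cone} for $r\ge4r_0$ and by $u\le u^*+o(1)$ for $r\le4r_0$. The regions are compactly nested. So $u\le U^+$ for all later times, and $S(e)\le b+\ep+\Lambda\eta_0$. This proves the claim.

\emph{Step 3: convergence of the front.} For $t_n\to\infty$ set
$$u^n(x,t)=u\big((m(t_n)+S(e))e+x,\,t_n+t\big),\qquad\phi(x,t)=\Phi(ct-x\cdot e).$$
By \eqref{up} and \eqref{cone}, $u^n\le\phi+o(1)$ locally uniformly.

Suppose that $h(e,t_n)\le m(t_n)+S(e)-3\sigma$ for some $\sigma\in(0,1)$. For large $n$, $u^n$ then vanishes on any given bounded subset of $\{x\cdot e\ge-2\sigma,\ t\le0\}$. Choose $L>3$ such that $\Phi'\le\Phi/(8\Lambda)$ on $[L-1,\infty)$. Let $B$ be the ball with diameter $\{-ye:\sigma\le y\le L+1\}$. In $B\times(-\sigma/c,0]$ the function $\phi$ solves the differential equations, while $\nu[u^n]\ge0$. Thus $w=\phi_i-u_i^n$ satisfies
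$$\partial_tw-d_i\Delta w+(a_i+b_i)w\ge-o(1),\qquad w\ge-o(1).$$
At time $-\sigma/c$ we have $w=\phi_i>0$ in $B\cap\{x\cdot e>-2\sigma\}$. Compare $w$ with the solution of the corresponding Dirichlet problem in $B$. Since $u^n$ is lower semicontinuous, we obtain $\delta_1>0$ such that, for large $n$,
$$u^n(-ye,0)\le\Phi(y)-\delta_1(1,1)\qquad\text{for }2\sigma\le y\le L .$$

For small $\ep\in(0,\sigma)$ the right side is at most $\Phi(y-\ep)$. For $y\le2\sigma$ the left side vanishes. For $y\ge L$ we use \eqref{up} and $\Phi(y)\le e^{\ep/(8\Lambda)}\Phi(y-\ep)$. Together these give \eqref{seq} with $b=S(e)-\ep$ and $\eta_0=\ep/(2\Lambda)$. Step 2 yields $S(e)\le S(e)-\ep/2$, a contradiction. Hence $h(e,t)-m(t)\to S(e)$. The Lipschitz bound on $h$ makes the convergence uniform and $S$ Lipschitz.

\emph{Step 4: convergence of the profile.} Let $t_n\to\infty$ be arbitrary. By Step 3 and interior estimates, a subsequence of $u^n$ converges locally uniformly in $\{y:=ct-x\cdot e>0\}$ to a solution $v$, defined for all $t\in\R$. By \eqref{trap} and \eqref{up}, $\Phi(y-C')\le v\le\Phi(y)$ for some $C'>0$. Thus $v$ lies above the solution in (S) that starts from $\Phi(y-C')$ at any earlier time. Sending that time to $-\infty$ gives $v=\Phi(y)$.

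Large $y$ is covered by \eqref{trap}, and small or negative $y$ by \eqref{up}. So the profile converges on the ray of direction $e$, uniformly in $r$. Uniformity in the direction follows from \eqref{cone} and a finite net of $\Sp$.

\emph{Step 5: eventual regularity.} In unit balls the front is a graph with Lipschitz constant $O(1/t)$. So \eqref{dens} holds for large $t$, and $u$ is uniformly H\"older continuous as in Lemma \ref{short}. By Step 1, points within distance $1$ of $\partial\Omega(t)$ lie outside $\Omega(t-C)$. There $W$ solves \eqref{obs} with $g=\sum\mu_i(u_i-\int_{t-C}^tf_i(u))$, which is bounded in $C^\beta$ and vanishes on the front.

Let $t_n\to\infty$, $s_n\to0$ and $x_n\in\partial\Omega(t_n)$. The functions $s_n^{-2}W(x_n+s_nx,t_n)$ are nonnegative, vanish at $0$ and have bounded Laplacians. They therefore subconverge to a solution of \eqref{obs} with $g=0$. By Lemma \ref{ND} its support is a half-space, so it equals $\frac12[(x\cdot e')^+]^2$ for a unit vector $e'$. Hence (O) applies at a fixed small scale, at all points of the front and for all large $t$. The rest of Step 2 of Lemma \ref{short} shows that the solution is classical. \epf

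We conclude with the comparison of the three criteria proposed in \cite{LZ}. Let $\mu_k^*$ be the threshold and $c_k$ the speed under Criterion $k$, the speeds being taken for the same $\mu_0$. The conditions on $R_0$ and $R_0^F$ in Theorem \ref{main} are the same in all three cases, whereas
$$\mu_3^*\le\min\{\mu_1^*,\mu_2^*\},\qquad\max\{c_1,c_2\}<c_3<\min\{c_1+c_2,\,c^*\}.$$
The first inequality follows from Theorem \ref{main}(iii). The others hold because $J$ for Criterion 3 is the sum of those for Criteria 1 and 2, and $\Phi_c'(0)$ decreases strictly with $c$.

Two questions are not settled here. Our uniqueness proof uses the smoothness of $\partial\Omega_0$, and we make no claim for rough initial regions. Also, when $\mu_i=0$, we have not shown that $u_i$ is continuous at singular points of the front at intermediate times; there its boundary condition holds in the sense of Definition \ref{weak}.

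\begin{thebibliography}{99}
\small
\bibitem{Bl} I. Blank, Sharp results for the regularity and stability of the free boundary in the obstacle problem, Indiana Univ. Math. J. 50 (2001), 1077--1112.
\bibitem{Caf} L. A. Caffarelli, The obstacle problem revisited, J. Fourier Anal. Appl. 4 (1998), 383--402.
\bibitem{DG} Y. Du, Z. Guo, The Stefan problem for the Fisher--KPP equation, J. Differential Equations 253 (2012), 996--1035.
\bibitem{DMW} Y. Du, H. Matano, K. Wang, Regularity and asymptotic behavior of nonlinear Stefan problems, Arch. Ration. Mech. Anal. 212 (2014), 957--1010.
\bibitem{DMZ} Y. Du, H. Matsuzawa, M. Zhou, Spreading speed and profile for nonlinear Stefan problems in high space dimensions, J. Math. Pures Appl. 103 (2015), 741--787.
\bibitem{FM} P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977), 335--361.
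\bibitem{FK} A. Friedman, D. Kinderlehrer, A one phase Stefan problem, Indiana Univ. Math. J. 24 (1975), 1005--1035.
\bibitem{HHP} D. Hilhorst, R. van der Hout, L. A. Peletier, The fast reaction limit for a reaction-diffusion system, J. Math. Anal. Appl. 199 (1996), 349--373.
\bibitem{Kim} I. C. Kim, Uniqueness and existence results on the Hele-Shaw and the Stefan problems, Arch. Ration. Mech. Anal. 168 (2003), 299--328.
\bibitem{Lewis} M. Lewis, J. Renc{\l}awowicz, P. van den Driessche, Traveling waves and spread rates for a West Nile virus model, Bull. Math. Biol. 68 (2006), 3--23.
\bibitem{LLW} X. Li, L. Li, M. Wang, Dynamics for a diffusive epidemic model with a free boundary: sharp asymptotic profile, arXiv:2407.11702.
\bibitem{LiZh} X. Liang, Z. Zhen, Reaction-diffusion equations with a Stefan boundary condition: Sharp spreading asymptotics and eventual strict convexity, arXiv:2612.46427.
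\bibitem{Lie} G. M. Lieberman, Second Order Parabolic Differential Equations, World Scientific, 1996.
\bibitem{LZ} Z. Lin, H. Zhu, Spatial spreading model and dynamics of West Nile virus in birds and mosquitoes with free boundary, J. Math. Biol. 75 (2017), 1381--1409.
\bibitem{LLNY} X. Long, Y. Lou, W. Ni, T. Yi, A nonlocal West Nile virus model with nonlocal free boundary conditions driven by both mosquitoes and birds, J. Math. Biol. 92 (2026), 46.
\bibitem{Mon} R. Monneau, Pointwise estimates for Laplace equation. Applications to the free boundary of the obstacle problem with Dini coefficients, J. Fourier Anal. Appl. 15 (2009), 279--335.
\bibitem{WD} R. Wang, Y. Du, Long-time dynamics of a diffusive epidemic model with free boundaries, Discrete Contin. Dyn. Syst. Ser. B 26 (2021), 2201--2238.
\bibitem{WND1} Z. Wang, H. Nie, Y. Du, Spreading speed for a West Nile virus model with free boundary, J. Math. Biol. 79 (2019), 433--466.
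\bibitem{WND2} Z. Wang, H. Nie, Y. Du, Sharp asymptotic profile of the solution to a West Nile virus model with free boundary, European J. Appl. Math. 35 (2024), 462--482.
\end{thebibliography}

\end{document}
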